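\documentclass[10pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P_1}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\bx}{\mathbf x}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\dk}{\mathbf d_1}

\begin{document}

\title{Weighted Bernstein estimates and short time well-posedness\\
for master equations with controlled common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
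\maketitle

\begin{abstract}
We prove short time existence and uniqueness of classical solutions to the
master equation of mean field games in which the players control their drift,
their individual volatility and their exposure to the common noise. No
ellipticity, monotonicity or smallness of the data is required. The only
structural assumption is that the static game played at the terminal time has a
nondegenerate equilibrium, and an example shows that it cannot be dropped. The
same result holds in the presence of a major player. The proof rests on a
weighted maximum principle which bounds the derivatives of every order of a
particle system, uniformly in the number of particles.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper constructs classical solutions to master equations of mean field
games (MFG) in which the players act on every coefficient of their dynamics.
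We treat the second order master equation and the system describing games with
a major player, and deduce both results from one theorem on a quasilinear
system in the space of measures.

We start with the second order master equation. The state of an agent follows
$dX_t=b\,dt+\sigma\,dB_t+\sigma^0dW_t$, where the Brownian motion $B$ is
private and $W$ is shared by the population. The agent pays a running cost $f$
and a terminal cost $G$. The maps $b,\sigma,\sigma^0,f$ depend on time, on the
state $x$, on the action $a$ and on the distribution $m$ of the population. Set
$\Sigma=(\sigma,\sigma^0)$, and mark with a star the coefficients evaluated
along the equilibrium feedback $a^*(t,x,m)$. The value $U(t,x,m)$ should solve
\begin{equation}\label{eq.game}
\left\{\begin{aligned}
&\partial_tU+\min_a h(a)
+\int\Big(D_mU\cdot b^*(y)+\tfrac12D^2_{ym}U[\Sigma^*(y),\Sigma^*(y)]\Big)m(dy)\\
&\qquad+\tfrac12\iint D^2_{mm}U[\sigma^{0*}(y),\sigma^{0*}(y')]\,m(dy)m(dy')=0,
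\qquad U(T)=G,\\
&h(a)=f(a)+b(a)\cdot D_xU+\tfrac12D^2_{xx}U[\Sigma(a),\Sigma(a)]
+\int D^2_{xm}U[\sigma^0(a),\sigma^{0*}(y)]\,m(dy),
\end{aligned}\right.
\end{equation}
where $a^*$ attains the minimum and $B[S,S']={\rm Tr}(S^TBS')$.

If only the drift is controlled, \eqref{eq.game} is the equation introduced by
Lasry and Lions \cite{Lions}. Classical solutions for constant volatilities
were built in \cite{CDLL,CD}; see also \cite{CCD,BLL}. Our starting point is
the work of Cardaliaguet, Cirant and Porretta \cite{CCP}. By a splitting
method, they obtained a solution in short time when $\sigma=\sigma(t,x)$ is
uniformly elliptic and $\sigma^0$ is constant, and they left open the case of a
state dependent $\sigma^0$. The most general local result we know is that of
Mou, Zhang and Zhou \cite{MZZ26} (see also \cite{MZZ25}). It applies to games
described by a McKean--Vlasov forward-backward system whose forward diffusion
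does not depend on the martingale integrand $Z$. This allows degenerate and
nonconstant volatilities. By adding $D^2_{xx}U$ to the backward unknowns, it
also allows controlled volatilities which are functions of
$(t,x,m,D_xU,D^2_{xx}U)$.

Two new features appear when $\sigma^0$ is controlled. First, the minimizer of
$h$ depends on $D^2_{xm}U$, so the equation is nonlinear in a second order
derivative involving the measure. In probabilistic terms, the forward diffusion
now depends on $Z$. Second, the minimizer depends on the feedback of the other
agents through $\sigma^{0*}$. Thus, at each $(t,m)$, the map $a^*(t,\cdot,m)$
is a Nash equilibrium of a \emph{static} game, and this interaction does not
weaken as the horizon shrinks. Already in finite dimension, contraction
arguments for a $Z$-dependent diffusion need a smallness condition on the
terminal datum, even in short time \cite{FI}. In dimension one this can be
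replaced by a nonsingularity condition \cite{MWZZ}. Equilibria of MFG with
common noise and controlled volatility are studied in \cite{JT} under
displacement monotonicity, but we know of no existence theorem for classical
solutions of \eqref{eq.game} with a controlled $\sigma^0$.

The second problem is the system of Lasry and Lions \cite{LL} for games with a
major player. It was solved in short time in \cite{CCP}, in short time with
general volatilities in \cite{MZZ26}, and in long time, under monotonicity and
a large noise, in \cite{DM}. Here we let the minor players control a common
noise as well.

We prove that every nondegenerate equilibrium of the terminal static game
generates a unique local classical solution (Theorems \ref{thm.main} and
\ref{thm.major}). The volatilities may vanish, the Hamiltonian need not be
convex, and the agents may interact through the law of their actions.
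Nondegeneracy is automatic for uncontrolled volatilities. It also holds for
convex games with a monotone terminal cost of any size (Corollary
\ref{cor.convex}). Without it, there may be no classical solution on any time
interval (Proposition \ref{prop.counter}).

The method is as follows. We write a system for the pair $(U,D_xU)$, coupled
with an algebraic equation for the feedback, and replace the measure by $N$
particles. When this system is differentiated $r$ times, derivatives of order
$r+1$ appear, but only in the directions of the noise. The dissipation in
Bernstein's method controls exactly these directions, whether or not the noise
is degenerate. The difficulty is that the dangerous terms are evaluated at
other particles than the one being estimated. We overcome it with a family of
weighted quadratic forms, indexed by finite sets of tagged particles, which
closes the estimate at all orders at once (Lemma \ref{lem.max}).

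Several ingredients have earlier sources. The absorption of commutators by a
degenerate dissipation goes back to Oleinik \cite{Ol}. Parabolic systems
coupled with an algebraic equation appear in \cite{WY}. Compactness of
symmetric functions of many variables is due to Lions \cite{Lions}. The
construction of the master equation from estimates uniform in $N$ was developed
in \cite{GM,CR} and, in the form closest to ours, by Jackson and M\'esz\'aros
\cite{JM}. They estimate the Nash system up to order three, for a
nondegenerate individual noise and a constant common noise.

We work with bounded data, as in \cite{CCP}, and use the same number of
derivatives, but we measure Lipschitz continuity with the distance $\dk$ rather
than $\mathbf d_2$. For uncontrolled common noise, \cite{MZZ26} permits
unbounded and less regular data, which we do not cover. We prove no global
result. Remark \ref{rem.long} shows that monotonicity and ellipticity alone
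do not keep the static game nondegenerate.

Section \ref{sec.not} contains the notation and the assumptions. The two
master equations are treated in Sections \ref{sec.second} and \ref{sec.major}.
Both rely on a general system, whose particle approximation is estimated in
Section \ref{sec.part} and which is solved in Section \ref{sec.gen}. The
appendices contain the maximum principle and a compactness lemma.

\section{Notation and assumptions}\label{sec.not}

\subsection{Notation}

We write $\cP$ for the set of probability measures with finite first moment on
a Euclidean space, endowed with the Wasserstein distance $\dk$. The space $C_b$
of bounded continuous maps carries the supremum norm. The matrices $\sigma$ and
$\sigma^0$ have $d$ rows, and $d_1$ and $d_0$ columns respectively. We set
$S:S'={\rm Tr}(S^TS')$. Differential operators act componentwise on vector
valued maps. A time $T>0$ is fixed, and solutions are built on intervals
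$[T-\tau,T]\subset[0,T]$.

\subsection{Derivatives in the space of measures}

A map $\phi(x,m)$ has the Lions derivative $D_m\phi(x,m,y)$ if the latter is
bounded and continuous and
\begin{equation}\label{eq.Dm}
\phi(x,m_1)-\phi(x,m_0)
=\int_0^1\mathbb E\big[D_m\phi(x,m_s,\xi_s)(\xi_1-\xi_0)\big]ds
\end{equation}
for all integrable random vectors $\xi_0,\xi_1$. Here
$\xi_s=(1-s)\xi_0+s\xi_1$ and $m_s$ is the law of $\xi_s$.

Let $\cW^0$ be the space of bounded continuous maps of $(x,m)$, and $\cW^1$ the
space of bounded Lipschitz maps. For $k\ge2$, we write $\phi\in\cW^k$ if $\phi$
is bounded and $D_x\phi,D_m\phi\in\cW^{k-1}$, the new variable $y$ being
counted among the Euclidean ones. The natural norms are denoted by
$\|\cdot\|_k$. If $I$ is a compact interval, $\cW^k(I)$ consists of the maps
$t\mapsto\phi(t)$ which are bounded in $\cW^k$ and continuous in $\cW^0$. By
Ascoli's theorem and \eqref{eq.Dm}, their derivatives of order less than $k$
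are continuous in all variables.

\subsection{Feedbacks and static equilibria}

A \emph{coefficient} is a map $c(t,x,\theta,\mu)$ of $t\in[0,T]$, $x\in\R^d$,
$\theta\in\R^\ell$ and $\mu\in\cP(\R^d\times\R^\ell)$. For
$\chi\in C^\infty_c(\R^\ell;\R^\ell)$, let
$c_\chi=c(t,x,\chi(\theta),({\rm id}\times\chi)_\sharp\mu)$. We write
$c\in\cD^k$ if every $c_\chi$, as a function of $t$, is bounded in $\cW^k$ and
continuous in $\cW^1$. In particular, the growth in $\theta$ is arbitrary.

Given a bounded \emph{feedback} $\theta(t,x,m)\in\R^\ell$, set
\[
c^\theta(t,x,m)=c\big(t,x,\theta(t,x,m),({\rm id},\theta(t,\cdot,m))_\sharp m\big).
\]
Given coefficients $b$ and $\Sigma=(\sigma,\sigma^0)$, define the following
operators, in which $b(y)$ stands for $b^\theta(t,y,m)$, and so on:
\begin{align*}
\cL^\theta\phi={}&D_x\phi\cdot b(x)+\tfrac12D^2_{xx}\phi[\Sigma(x),\Sigma(x)]
+\tfrac12\iint D^2_{mm}\phi[\sigma^0(y),\sigma^0(y')]\,m(dy)m(dy')\\
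&+\int\Big(D_m\phi\cdot b(y)+\tfrac12D^2_{ym}\phi[\Sigma(y),\Sigma(y)]
+D^2_{xm}\phi[\sigma^0(x),\sigma^0(y)]\Big)m(dy),\\
\cX^\theta\phi={}&\Big(D_x\phi\,\sigma(x),\
D_x\phi\,\sigma^0(x)+\int D_m\phi\,\sigma^0(y)\,m(dy)\Big).
\end{align*}
Thus $\cX^\theta\phi$ collects the derivatives of $\phi$ along the noises.

Both master equations will be reduced to the \emph{general system}
\begin{equation}\label{eq.S}
\partial_tV+\cL^\theta V+F^\theta=0,\qquad
\Phi^\theta=\Lambda(V,\cX^\theta V).
\end{equation}
Here $V$ and the coefficient $F$ take values in $\R^n$, the coefficient $\Phi$
takes values in $\R^\ell$, and $\Lambda$ is a fixed linear map. A
\emph{solution} on $I$ is a pair $(V,\theta)\in\cW^3(I)\times\cW^2(I)$, with
$V$ of class $C^1$ in time, which satisfies \eqref{eq.S} pointwise.

The second equation in \eqref{eq.S} is the \emph{static equation}. For fixed
$t$, $m$ and $v\in\cW^2$, the expression
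$\Phi^\theta-\Lambda(v,\cX^\theta v)$ involves only the function
$\vartheta=\theta(t,\cdot,m)$. It therefore defines a map
$\mathcal E_{t,m,v}$ from $C_b(\R^d;\R^\ell)$ to itself. For coefficients in
$\cD^2$ this map is differentiable, and its derivative has the form
\begin{equation}\label{eq.lin}
\beta\longmapsto A(x)\beta(x)+\int K(x,y)\beta(y)\,m(dy),
\end{equation}
with $A$ and $K$ bounded and continuous. On bounded sets, and uniformly in $m$,
the operator \eqref{eq.lin} is continuous in $t$ and Lipschitz in $\vartheta$
and in $(v,D_xv,D_mv)$ for the supremum norms.

\begin{Definition}\label{def.static}
A map $\bar\theta\in\cW^0$ is a \emph{static equilibrium} for $(t,v)$ if
$\mathcal E_{t,m,v}(\bar\theta(\cdot,m))=0$ for all $m$. It is
\emph{$\kappa$-nondegenerate} if, for all $m$, the derivative \eqref{eq.lin}
at $\bar\theta(\cdot,m)$ has an inverse on $C_b$ of norm at most $\kappa$. It
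is \emph{nondegenerate} if this holds for some $\kappa$.
\end{Definition}

\subsection{Assumptions on the data}

For the master equations we take
$\theta=(a,p,q)\in\R^{d_a}\times\R^d\times\R^{d\times(d_1+d_0)}$, where
$d_a=0$ is allowed. The data are a Hamiltonian $\cH(t,x,\theta,\mu)$ and a
terminal cost $G(x,m)$. We set
\[
b=\cH_p,\qquad \Sigma=\cH_q,\qquad f=\cH-p\cdot\cH_p-q:\cH_q,
\]
and we assume that, for some integer $k\ge3$,
\begin{equation}\label{eq.H}
\cH,\ \cH_x,\ \cH_\theta\in\cD^k,\qquad G,\ D_xG\in\cW^k.
\end{equation}

\section{The second order master equation}\label{sec.second}

We study the following equation for $U$ and $\theta=(a,p,q)$:
\begin{equation}\label{eq.M}
\left\{\begin{array}{rl}
(i)&\partial_tU+\cL^\theta U+f^\theta=0,\qquad U(T)=G,\\[2pt]
(ii)&\cH_a^\theta=0,\qquad p=D_xU,\qquad q=\cX^\theta D_xU.
\end{array}\right.
\end{equation}
For a game, one takes $\cH=b\cdot p+\Sigma:q+f$. Then (ii) says that $a$ is a
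critical point of the function $h$ in \eqref{eq.game}, and (i) is
\eqref{eq.game} as soon as this point is a minimum.

Line (ii) is a static equation for $v=D_xU$, with $\Phi=(\cH_a,p,q)$ and
$\Lambda(v,z)=(0,v,z)$. Definition \ref{def.static} is understood in this
sense.

\begin{Definition}
A \emph{classical solution} of \eqref{eq.M} on $I=[t_0,T]$ is a pair
$(U,\theta)$ with $U,D_xU\in\cW^3(I)$, $\theta\in\cW^2(I)$ and $U$ of class
$C^1$ in time, which satisfies \eqref{eq.M} pointwise.
\end{Definition}

For any classical solution, $\theta(T)$ is a static equilibrium for $(T,D_xG)$.
Our main result is a converse.

\begin{Theorem}\label{thm.main}
Assume \eqref{eq.H}, and let $\bar\theta$ be a $\kappa$-nondegenerate static
equilibrium for $(T,D_xG)$.
\begin{enumerate}
\item There is $\tau>0$ such that \eqref{eq.M} has exactly one classical
solution on $I=[T-\tau,T]$ with $\theta(T)=\bar\theta$. It satisfies
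$U,D_xU\in\cW^k(I)$ and $\theta\in\cW^{k-1}(I)$. The time $\tau$ does not
depend on $k$. It depends only on $\cH$ and on upper bounds for $\|G\|_3$,
$\|D_xG\|_3$, $\|\bar\theta\|_0$ and $\kappa$.
\item The solution extends backward, with the same regularity and with
$\theta(t)$ nondegenerate, either to $[0,T]$ or to an interval $(T_*,T]$ such
that
\[
\|U(t)\|_3+\|D_xU(t)\|_3+\|\theta(t)\|_0+\kappa(t)\longrightarrow+\infty
\qquad\text{as }t\downarrow T_*.
\]
Here $\kappa(t)$ is the best nondegeneracy constant of $\theta(t)$.
\end{enumerate}
\end{Theorem}

The equation of \cite{CCP} corresponds to $d_a=0$ and
$\cH=-H(x,p,m)+\Sigma:q$. More generally, let $\Sigma=\Sigma(t,x,m)$ be any
uncontrolled volatility, possibly degenerate. Then (ii) gives $(p,q)$
explicitly, and \eqref{eq.lin} is the identity. So in this case the theorem
needs no assumption besides \eqref{eq.H}.

\subsection{Reduction to the general system}

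The proof uses three facts about \eqref{eq.S}, established in Section
\ref{sec.gen}: existence (Proposition \ref{prop.exist}), uniqueness
(Proposition \ref{prop.uniq}) and the identification of a gradient
(Proposition \ref{prop.grad}).

\begin{proof}[Proof of Theorem \ref{thm.main}]
Consider \eqref{eq.S} with
\[
V=(U,P),\qquad F=(f,\cH_x),\qquad \Phi=(\cH_a,p,q),\qquad
\Lambda(V,\cX^\theta V)=(0,P,\cX^\theta P),
\]
and $V(T)=(G,D_xG)$. The measure argument of $f^\theta$ does not depend on $x$.
Hence, whenever $\cH_a^\theta=0$, the definition of $f$ and the chain rule give
\begin{equation}\label{eq.env}
D_xf^\theta+p\cdot D_xb^\theta+q:D_x\Sigma^\theta=\cH_x^\theta .
\end{equation}
Moreover, if $U$ and $D_xU$ belong to $\cW^3$, then
\begin{equation}\label{eq.comm}
D_x\cL^\theta U=\cL^\theta D_xU+D_xU\cdot D_xb^\theta
+\cX^\theta D_xU:D_x\Sigma^\theta .
\end{equation}

Let $(U,\theta)$ be a classical solution of \eqref{eq.M}. Differentiate in $x$
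the time integral of \eqref{eq.M}-(i). By \eqref{eq.env} and \eqref{eq.comm},
the pair $((U,D_xU),\theta)$ solves \eqref{eq.S}.

Conversely, let $((U,P),\theta)$ solve \eqref{eq.S}. Then $p=P$ and
$q=\cX^\theta P$, so \eqref{eq.env} turns the equation for $P$ into
\eqref{eq.P}. Proposition \ref{prop.grad} gives $P=D_xU$, and $(U,\theta)$
solves \eqref{eq.M}.

The two problems are therefore equivalent, and the first claim follows from
Propositions \ref{prop.exist} and \ref{prop.uniq}. To prove the second, restart
the construction at the left endpoint as long as possible, and glue the pieces
by uniqueness. If the displayed quantity stayed bounded along a sequence
$t_n\downarrow T_*$, the existence time starting from $t_n$ would be bounded
below. The solution would then extend to $T_*$, and beyond it if $T_*>0$.
\end{proof}

\subsection{Convex games with a monotone terminal cost}

In the next result the common noise is controlled, and all the assumptions bear
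directly on the data. The size of $D^2_{xm}G$ is not restricted.

\begin{Corollary}\label{cor.convex}
Let $\cH=b\cdot p+\Sigma:q+f$ and $G$ satisfy \eqref{eq.H}, where $b,\Sigma,f$
are functions of $(t,x,a,m)$ and $b,\Sigma$ are affine in $a$. Assume that, for
some $\lambda>0$,
\[
\lambda\,{\rm Id}\le D^2_{aa}\Big(f+\tfrac12D^2_{xx}G[\Sigma,\Sigma]\Big)
\le\lambda^{-1}{\rm Id}\qquad\text{everywhere},
\]
and that $G$ is monotone in the sense of Lasry and Lions:
\[
\iint D^2_{xm}G(x,m,y)[\beta(x),\beta(y)]\,m(dx)m(dy)\ge0
\qquad\text{for all }m\text{ and all }\beta\in L^2(m).
\]
Then, for $\tau$ small, \eqref{eq.M} has exactly one classical solution on
$[T-\tau,T]$. Its feedback $a$ is the unique minimizer of $h$, so $U$ solves
\eqref{eq.game}.
\end{Corollary}

\begin{proof}
At time $T$, substitute $p=D_xG$ and $q=\cX^\theta D_xG$ into $\cH_a=0$. The
static equation becomes the case $\gamma=0$ of
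\begin{equation}\label{eq.red}
g(x,m,a(x))+\int K_0(x,m,y)a(y)\,m(dy)=\gamma(x).
\end{equation}
Here $\lambda\le D_ag\le\lambda^{-1}$. For bounded $a$, the map $g$ is bounded
and Lipschitz in $(x,m)$. The kernel $K_0$ is bounded and Lipschitz, and it
defines a nonnegative operator on $L^2(m)$ because $G$ is monotone.

The left-hand side of \eqref{eq.red} is thus Lipschitz and strongly monotone on
$L^2(m)$. So there is a unique solution in $L^2(m)$, which is a Lipschitz
function of $\gamma$. Once the integral is known, \eqref{eq.red} determines
$a(x)$ at every $x$. Therefore $\gamma\mapsto a$ is well defined and Lipschitz
on $C_b$, uniformly in $m$.

For $\gamma=0$, the solution $\bar a(\cdot,m)$ is bounded and Lipschitz in $x$.
Hence it solves the equation for another measure $m'$ with
$\|\gamma\|_\infty\le C\dk(m,m')$, which shows that $\bar a$ is Lipschitz in
$m$. The linearization of \eqref{eq.red} has the same structure, so it is
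uniformly invertible on $C_b$. The variations of $p$ and $q$ are recovered
explicitly from that of $a$. The static equilibrium is therefore unique and
nondegenerate, and Theorem \ref{thm.main} applies.

Finally, $D^2_{xx}U(t)\to D^2_{xx}G$ uniformly as $t\to T$, by interpolation
in $x$. So $h$ is strictly convex for $t$ close to $T$.
\end{proof}

\subsection{Nondegeneracy cannot be dropped}

\begin{Proposition}\label{prop.counter}
Let $d=d_0=1$ and consider the dynamics $dX_t=a_t\,dW_t$, with running cost
$\frac12(a-g(x,m))^2$, where
\[
G=-\frac{\sin x}{2}\int\sin2y\,m(dy),\qquad
g=1+\frac{\sin x}{2}\int\sin2y\,m(dy)-\cos x\int\cos2y\,m(dy).
\]
Then \eqref{eq.H} holds for every $k$, and $a\equiv1$ defines a smooth static
equilibrium at time $T$, at which $h''\ge\frac12$. However, \eqref{eq.M} has no
classical solution on any interval $[t_0,T]$ with $t_0<T$.
\end{Proposition}

\begin{proof}
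We have $\cH=aq+\frac12(a-g)^2$, so $\cH_a=0$ reads $a+q=g$. Since
$g=1+D^2_{xx}G+\int D^2_{xm}G\,dm$, the feedback $a\equiv1$ solves the static
equation at time $T$. Also $h''=1+D^2_{xx}G\ge\frac12$.

Suppose that $(U,\theta)$ is a classical solution. Set
$v(t,x)=D_xU(t,x,\delta_x)$ and $\alpha(t,x)=a(t,x,\delta_x)$. We restrict to
Dirac masses the equation
$\partial_tD_xU+\cL^\theta D_xU+\cH_x^\theta=0$, in which
$\cH^\theta_x=qD_xg$, and the static equation. This gives
\[
v_t+\tfrac12\alpha^2v_{xx}+\alpha v_x\,g_1=0,\qquad \alpha(1+v_x)=g_0,
\]
where
\[
g_0(x)=g(x,\delta_x)=\tfrac72x^2+O(x^4),\qquad
g_1(x)=(D_xg)(x,\delta_x)=2x+O(x^3).
\]
At time $T$ we have $1+v_x=g_0$. So $\alpha(T,x)=1$ for small $x\neq0$, and by
continuity $\alpha\ge\frac12$ near $(T,0)$. In that neighborhood
\[
v_x=-1+\frac{g_0}{\alpha}=-1+O(x^2),\qquad v_{xx}=\frac{7x}{\alpha}+O(x^2).
\]
The first equation then yields $v_t=-\frac32\alpha(t,0)x+O(x^2)$, uniformly in
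$t$. Integrating in time and differentiating at $x=0$, we obtain
\[
v_x(T,0)-v_x(t,0)=-\frac32\int_t^T\alpha(s,0)\,ds<0 .
\]
This is impossible, because both terms on the left are equal to $-1$.
\end{proof}

In this example the linearized static equation at $m=\delta_0$ reduces to
$\beta\mapsto\beta-\beta(0)\cos$, which is not injective.

\begin{Remark}\label{rem.long}\rm
Monotonicity and ellipticity do not prevent the loss of nondegeneracy. Take
$dX_t=\sqrt2\,dB_t+a_t\,dW_t$, the running cost $\frac12a^2+2\cos x$, and $G=0$.
These data do not depend on $m$. The solution is $a=0$,
$U=2(1-e^{t-T})\cos x$, and the linearized static equation reduces to
multiplication by $1+D^2_{xx}U$. If $T>\log2$, then $\kappa(t)$ blows up at
$T_*=T-\log2$ while $U$ stays smooth. For $t<T_*$, the function $h$ associated
with this $U$ is unbounded below at $x=0$.
\end{Remark}

\section{The master equation for MFGs with a major player}\label{sec.major}

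Let now $\cH$ and $G$ depend also on the state $x_0\in\R^{d_*}$ of a major
player, who has Hamiltonian $H^0(x_0,p_0,m)$ and terminal cost $G^0(x_0,m)$.
The unknowns $U^0(t,x_0,m)$, $U(t,x_0,x,m)$ and $\theta(t,x_0,x,m)$ solve
\begin{equation}\label{eq.Mm}
\left\{\begin{array}{rl}
(i)&\partial_tU^0+\Delta_{x_0}U^0+\cL^\theta U^0-H^0(x_0,D_{x_0}U^0,m)=0,\\[2pt]
(ii)&\partial_tU+\Delta_{x_0}U-H^0_p(x_0,D_{x_0}U^0,m)\cdot D_{x_0}U
+\cL^\theta U+f^\theta=0,\\[2pt]
(iii)&\cH_a^\theta=0,\qquad p=D_xU,\qquad q=\cX^\theta D_xU,\\[2pt]
(iv)&U^0(T)=G^0,\qquad U(T)=G.
\end{array}\right.
\end{equation}
The operators $\cL^\theta$ and $\cX^\theta$ are taken with $x_0$ frozen. The
system of \cite{LL,CCP} is the case $\Sigma=(\sqrt2\,{\rm Id},0)$. Classical
solutions are defined as before, with $x_0$ as an additional Euclidean variable
and with $U^0\in\cW^3(I)$ of class $C^1$ in time.

\begin{Theorem}\label{thm.major}
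Assume that \eqref{eq.H} holds with the additional variable $x_0$, that
$G^0\in\cW^k$, and that $H^0,H^0_p\in\cW^k$ after any truncation of $p_0$. Let
$\bar\theta(x_0,x,m)$ be bounded and continuous and, for each $x_0$, a
$\kappa$-nondegenerate static equilibrium for $(T,D_xG(x_0,\cdot,\cdot))$.
Then, for $\tau$ small, \eqref{eq.Mm} has exactly one classical solution on
$I=[T-\tau,T]$ with $\theta(T)=\bar\theta$. Moreover
$U^0,U,D_xU\in\cW^k(I)$.
\end{Theorem}

\begin{proof}
We give every minor player a copy $\xi$ of the state of the major player. The
new state is $(\xi,x)$, with law $\tilde m$, and the new feedback is
$(p_0,\theta)$. In all the data, we evaluate $x_0$ at the mean of $\xi$, the
argument $p_0$ of $H^0$ at the mean $\bar p_0$ of $p_0$, and $m$, $\mu$ at the
corresponding marginals.

The variable $\xi$ has drift $b^0=-H^0_p$. It is driven, with volatility
$\sqrt2\,{\rm Id}$, by $d_*$ new common noises which do not act on $x$. Let
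$\cX_*$ be the block of the operator $\cX$ for these noises, and keep the
notation $\cX^\theta$ for the other blocks. Consider \eqref{eq.S} with
\[
V=(U^0,U,P),\qquad F=(-H^0+\bar p_0\cdot H^0_p,\ f,\ \cH_x),\qquad
V(T)=(G^0,G,D_xG),
\]
and with the static equations $\sqrt2\,p_0=\cX_*U^0$, $\cH_a=0$, $p=P$ and
$q=\cX^\theta P$. All the coefficients belong to $\cD^k$.

The pair $(D_{x_0}G^0,\bar\theta)$ is a terminal static equilibrium. Its
linearization is block diagonal. The first block is $\sqrt2\,{\rm Id}$, and the
second is
\[
\beta\longmapsto A(x)\beta(\xi,x)+\int K(x,y)\beta(\xi',y)\,\tilde m(d\xi',dy),
\]
with $A$ and $K$ as in \eqref{eq.lin}. Testing \eqref{eq.lin} on bump functions
concentrated at a point which is not an atom of $m$ gives $|A^{-1}|\le\kappa$
at that point, hence everywhere by continuity. To invert the second block with
right-hand side $\gamma$, write $\beta=A^{-1}\gamma+\beta'$. Then $\beta'$ is
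necessarily independent of $\xi$, and it is obtained by inverting
\eqref{eq.lin}. So the equilibrium is nondegenerate, and Proposition
\ref{prop.exist} provides a solution.

The drift and the volatility of $\xi$, and the source term of $U^0$, do not
depend on the individual state $(\xi,x)$. Proposition \ref{prop.grad} and
\eqref{eq.env} therefore give $D_{(\xi,x)}U^0=0$ and $D_{(\xi,x)}U=(0,P)$.

Now restrict all the unknowns to $\xi=x_0$ and $\tilde m=\delta_{x_0}\otimes m$.
By the chain rule, $\cX_*$ becomes $\sqrt2D_{x_0}$ and the generator becomes
$\cL^\theta+\Delta_{x_0}+b^0\cdot D_{x_0}$. Hence
$p_0=\bar p_0=D_{x_0}U^0$, and we obtain a solution of \eqref{eq.Mm}.

Conversely, take a classical solution of \eqref{eq.Mm} and evaluate it at
$x_0=\int\xi\,d\tilde m$, with $P=D_xU$ and $p_0=D_{x_0}U^0$. By
\eqref{eq.env} and \eqref{eq.comm}, this gives a solution of the enlarged
system. Uniqueness follows from Proposition \ref{prop.uniq}.
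\end{proof}

\section{Estimates on the particle system}\label{sec.part}

In this section and the next, $b,\Sigma,F,\Phi\in\cD^k$ with $k\ge3$. Only
bounded feedbacks occur. We may therefore replace each coefficient $c$ by
$c_\chi$, where $\chi$ is the identity on a ball containing the
$1$-neighborhood of the range of the given feedbacks. Constants do not depend
on $N$ unless we say so.

\subsection{Weighted norms}

Indices range over $\{1,\dots,N\}$. We write $\bx=(x_1,\dots,x_N)$,
$m_\bx=\frac1N\sum_j\delta_{x_j}$ and $\partial_j=D_{x_j}$. For a list
$J=(j_1,\dots,j_r)$, let $\partial_J=\partial_{j_1}\cdots\partial_{j_r}$, and
let $\#J$ be the number of distinct entries of $J$. Set
\[
\omega(J)=N^{1-\#J},\qquad
\nu_J(l)=\begin{cases}1&\text{if }l\in J,\\ 1/N&\text{otherwise.}\end{cases}
\]
Counting distinct entries, we find
\begin{equation}\label{eq.om}
\omega(J,l)\,\omega(J',l)\le\omega(J,J',l)=\nu_{J,J'}(l)\,\omega(J,J'),
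\qquad \sum_l\nu_J(l)\le\#J+1.
\end{equation}
For a family $\phi=(\phi_i)$ of functions of $\bx$, let $[\phi]_r$ be the
smallest constant such that
\[
|\partial_J\phi_i|\le[\phi]_r\,\omega(i,J)\quad\text{a.e.,}\qquad
\text{for all $i$ and all lists $J$ of length at most $r$.}
\]

The \emph{projection} of $\phi\in\cW^k$ is the family
$\phi_i(\bx)=\phi(x_i,m_\bx)$. It satisfies $[\phi]_k\le C\|\phi\|_k$. Indeed,
a derivative with respect to a new index $j$ can only act through the measure,
and it then produces $\frac1ND_m\phi(\dots,x_j)$.

We shall use the following \emph{summation rule}. Consider a product of
derivatives of families, whose first factor carries the index $i$. Suppose that
the index of every other factor is either $i$ or a differentiation index of an
earlier factor, and that we sum over the indices of the latter kind. Let $J$
list the remaining differentiation indices. Then the result is bounded by
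$C\omega(i,J)$ times the product of the norms of the factors. To see this, apply
\eqref{eq.om} to the summed indices, from the last to the first. All the terms
produced below by the Leibniz and chain rules have this form.

\subsection{The particle system and its static equation}

For each coefficient $c$ and $\bt=(\theta_1,\dots,\theta_N)$, let
\[
c_i(t,\bx,\bt)=c\Big(t,x_i,\theta_i,\tfrac1N\textstyle\sum_j\delta_{(x_j,\theta_j)}\Big).
\]
As a family in the variables $(x_j,\theta_j)$, it satisfies $[c(t)]_k\le C$.

We also use \emph{smoothed} coefficients. They are obtained by extending $c_i$
as a constant in time outside $[0,T]$ and convolving it in $(t,\bx,\bt)$ with a
permutation invariant kernel. We choose the kernel so narrow that the change is
at most $1/N$ in the norm $[\cdot]_1$. Smoothing does not increase the bounds
on $[c(t)]_r$ or the modulus of continuity in time. The terminal datum is
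smoothed in the same way.

For $\varepsilon\in[0,1]$, define
\begin{align}
L\phi&=\sum_j\partial_j\phi\cdot b_j
+\frac12\sum_j\partial^2_{jj}\phi[\sigma_j,\sigma_j]
+\frac12\sum_{j,l}\partial^2_{jl}\phi[\sigma^0_j,\sigma^0_l]
+\varepsilon\Delta\phi,\label{eq.L}\\
X_i\phi&=\Big(\partial_i\phi\,\sigma_i,\ \sum_j\partial_j\phi\,\sigma_j^0\Big),
\qquad
\Gamma(\phi)=\sum_j|\partial_j\phi\,\sigma_j|^2
+\Big|\sum_j\partial_j\phi\,\sigma^0_j\Big|^2.\notag
\end{align}
Note that
\begin{equation}\label{eq.Gam}
|X_i\phi|^2\le\Gamma(\phi)\ \text{ for all }i,\qquad
L|\phi|^2\ge2\phi\cdot L\phi+\Gamma(\phi).
\end{equation}
The \emph{particle system}, with unknowns $V_i(t,\bx)$ and $\theta_i(t,\bx)$, is
\begin{equation}\label{eq.SN}
\partial_tV_i+LV_i+F_i=0,\qquad E_i:=\Phi_i-\Lambda(V_i,X_iV_i)=0.
\end{equation}

We regard $E=(E_i)$ as a function of $(t,\bx,\bt,\zeta)$, where
$\zeta=(V_i,\partial_jV_i)_{i,j}$ is the first order jet of $V$. We use the
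norms
\[
|\bt|=\max_i|\theta_i|,\qquad
|\zeta|=\max_{i,j}\max\big\{|V_i|,\ |\partial_jV_i|/\omega(i,j)\big\}.
\]
Let $\zeta$ be bounded. By the summation rule,
$|\partial_{\theta_l}E_i|\le C\omega(i,l)$. Moreover, $E$ and the operator
$\partial_{\bt}E$ are Lipschitz in $(\bt,\zeta)$ and continuous in $t$,
uniformly in $N$ and $\bx$.

\begin{Lemma}\label{lem.static}
Let $v\in\cW^2$, and let $\bar\theta$ be a $\kappa$-nondegenerate static
equilibrium for $(t_1,v)$. Denote by $\bar\bt(\bx)$ the projection of
$\bar\theta$, and by $\bar\zeta(\bx)$ the jet of the projection of $v$. There
are $\delta_0\in(0,1]$ and $C$, depending only on the coefficients, $\kappa$
and $\|v\|_2$, such that the following holds for large $N$, with or without
smoothing.
\begin{enumerate}
\item Let $|t-t_1|\le\delta_0$ and $|\zeta-\bar\zeta(\bx)|\le\delta_0$. Then
every average $\cA$ of matrices $\partial_{\bt}E(t,\bx,\bt,\zeta)$ over points
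with $|\bt-\bar\bt(\bx)|\le\delta_0$ is invertible, and
\begin{equation}\label{eq.inv}
|(\cA^{-1})_{il}|\le C\omega(i,l).
\end{equation}
\item For every $\delta\in(0,\delta_0]$ there is $\delta_1\in(0,\delta]$ with
the following property, for large $N$. If $|t-t_1|\le\delta_1$ and
$|\zeta-\bar\zeta(\bx)|\le\delta_1$, then $E=0$ has exactly one solution
$\Theta(t,\bx,\zeta)$ in the ball $|\bt-\bar\bt(\bx)|\le\delta_0$, and
$|\Theta-\bar\bt(\bx)|<\delta$. For smoothed coefficients, $\Theta$ is smooth,
and its derivatives are bounded by constants depending on $N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $m=m_\bx$, and suppose that $\theta_j=\vartheta(x_j)$ for some
$\vartheta\in C_b$. Since
$\partial_jv_i=\delta_{ij}D_xv+\frac1ND_mv(x_i,m,x_j)$, the unsmoothed quantity
$E_i(t_1,\bx,\bt,\bar\zeta)$ differs from
$\mathcal E_{t_1,m,v}(\vartheta)(x_i)$ only by a term linear in
$\frac1ND_mv(x_i,m,x_i)\sigma_i$. Hence, at $(t_1,\bx,\bar\bt,\bar\zeta)$, we
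have $|E|\le C/N$. If the $x_i$ are distinct, $\partial_{\bt}E$ is within $C/N$
in operator norm of the matrix
\[
\bar\cA_{il}=A(x_i)\delta_{il}+\tfrac1NK(x_i,x_l).
\]
Both facts remain true after smoothing.

Still for distinct points, any vector $(\gamma_i)$ is the restriction of a
function $\gamma\in C_b$ with the same norm. Invert \eqref{eq.lin} with
right-hand side $\gamma$ and restrict the result to the points $x_i$. This
shows that $\bar\cA$ is onto, hence invertible, with
$\|\bar\cA^{-1}\|\le\kappa$. These estimates extend to all $\bx$ by continuity.

For $\delta_0$ small and $N$ large, every matrix $\cA$ in the first claim
satisfies $\|\cA-\bar\cA\|\le1/(2\kappa)$. So $\|\cA^{-1}\|\le2\kappa$. Let $D$
be the block diagonal part of $\cA$; the other blocks are $O(1/N)$. Applying
$\cA$ to vectors supported on a single index gives $\|D^{-1}\|\le2\kappa$ for
large $N$. Each column of $(\cA-D)D^{-1}$ has norm $O(1/N)$. So \eqref{eq.inv}
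follows from the identity $\cA^{-1}=D^{-1}-\cA^{-1}(\cA-D)D^{-1}$.

The map $\bt\mapsto\bt-\bar\cA^{-1}E$ is $\frac12$-Lipschitz on the ball of
radius $\delta_0$. It moves the center by less than $\delta/2$ if $\delta_1$ is
small and $N$ is large. This gives $\Theta$. The center $\bar\bt(\bx)$ is
continuous in $\bx$, so $\Theta$ coincides locally with the smooth solution
given by the implicit function theorem. Its derivatives are bounded thanks to
\eqref{eq.inv}.
\end{proof}

\subsection{Estimates on the derivatives}

\begin{Proposition}\label{prop.apriori}
Let $(V,\bt)$ solve \eqref{eq.SN} on $[t_0,T]$, with smoothed coefficients and
with bounded derivatives of all orders. Assume that $[\bt]_0\le C$ and that
$\cA=\partial_{\bt}E$ satisfies \eqref{eq.inv} along the solution. Set
$M_r(t)=[V(t)]_r$. Then there are increasing polynomials $Q$, independent of
$N$ and $\varepsilon$, such that $[\bt]_{k-1}\le Q(M_k)$,
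$[\partial_tV]_1\le Q(M_3)$, and
\begin{align}
M_3(t)^2&\le CM_3(T)^2+\int_t^TQ(M_3)\,ds,\label{eq.M3}\\
M_r(t)^2&\le CM_r(T)^2+\int_t^TQ(M_{r-1})(1+M_r^2)\,ds,
\qquad 4\le r\le k.\label{eq.Mr}
\end{align}
The bound on $\partial_tV$ and \eqref{eq.M3} use the norms of the coefficients
only up to order three.
\end{Proposition}

\begin{proof}
Let $J=(j_1,\dots,j_r)$ with $1\le r\le k$, and apply $\partial_J$ to the two
equations in \eqref{eq.SN}. We call \emph{remainder} any finite sum of the
resulting terms which contain only derivatives of $V$ of order at most $r$ and
derivatives of $\bt$ of order at most $r-1$.

\emph{Step 1: the static equation.} We get
\begin{equation}\label{eq.dE}
\sum_l\cA_{il}\,\partial_J\theta_l=\Lambda(0,X_i\partial_JV_i)+R_{i,J},
\end{equation}
where $R_{i,J}$ is a remainder. We have
$|X_i\partial_JV_i|\le CM_{r+1}\,\omega(i,J)$. Using \eqref{eq.inv}, the
summation rule and an induction on $r$, we deduce that
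\begin{equation}\label{eq.th}
[\bt]_r\le CM_{r+1}+Q(M_r).
\end{equation}
This proves the bound on $\bt$. The bound on $[\partial_tV]_1$ is then read
from the first equation in \eqref{eq.SN}.

\emph{Step 2: the remainders.} We claim that every remainder is bounded by
$B_r\,\omega(i,J)$, where
\[
B_r=Q(M_3)\ \text{ if }r\le3,\qquad B_r=Q(M_{r-1})(1+M_r)\ \text{ if }r\ge4.
\]
For $r\le3$ this follows from \eqref{eq.th} and the summation rule. Let
$r\ge4$. By \eqref{eq.th}, the only factors not controlled by $Q(M_{r-1})$ are
the derivatives of $V$ of order $r$ and those of $\bt$ of order $r-1$. Each of
them is controlled by $CM_r+Q(M_{r-1})$. They use at least $r-2$,
respectively $r-1$, of the $r$ differentiations in $J$, and a term has at most
one factor involving $V$. Since $(r-2)+(r-1)>r$, a term contains at most one
such factor, which proves the claim.

Returning to \eqref{eq.dE} and using \eqref{eq.Gam}, we obtain
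\begin{equation}\label{eq.top}
|\partial_J\theta_l|\le B_r\,\omega(l,J)
+C\sum_{l'}\omega(l,l')\,\Gamma(\partial_JV_{l'})^{1/2}.
\end{equation}

\emph{Step 3: the evolution equation.} Let $r\ge2$, and let $J\setminus s$ be
the list $J$ with its $s$-th entry removed. Apart from $L\partial_JV_i$, a
derivative of $V$ of order greater than $r$ appears only when exactly one
differentiation falls on a volatility in \eqref{eq.L}. The other volatility is
then not differentiated, so this derivative is taken along a noise. Precisely,
\begin{equation}\label{eq.dV}
(\partial_t+L)\partial_JV_i
=-\sum_{s=1}^r\sum_lX_l\big(\partial_l\partial_{J\setminus s}V_i\big):\partial_{j_s}\Sigma_l
-\sum_l\mathcal B_{il}\,\partial_J\theta_l+R'_{i,J}.
\end{equation}
Here $R'_{i,J}$ is a remainder, $\partial_{j_s}\Sigma_l$ is a total derivative,
and $\mathcal B_{il}$ is the derivative of $LV_i+F_i$ with respect to
$\theta_l$ at fixed $V$. By the summation rule and \eqref{eq.th},
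\[
|\mathcal B_{il}|\le C(1+M_2)\,\omega(i,l),\qquad
|\partial_{j_s}\Sigma_l|\le Q(M_2)\,\omega(l,j_s).
\]

Write $\hat J=(j_0,j_1,\dots,j_r)$ with $j_0=i$, and set
$w_{\hat J}=\partial_JV_i/\omega(\hat J)$. Let $\hat J[s\to l]$ be the list in
which $j_s$ is replaced by $l$. By \eqref{eq.om}, for $0\le s\le r$,
\[
\omega(\hat J[s\to l])\,\omega(l,j_s)\le\nu_{\hat J}(l)\,\omega(\hat J).
\]
We use this with $s\ge1$ in the first sum of \eqref{eq.dV}. In the second sum
we insert \eqref{eq.top}, note that
$\sum_l\omega(i,l)\omega(l,l')\le C\omega(i,l')$, and use it with $s=0$. The
result is
\[
|(\partial_t+L)w_{\hat J}|\le B_r+Q(M_2)\sum_{s=0}^r\sum_l
\nu_{\hat J}(l)\,\Gamma(w_{\hat J[s\to l]})^{1/2}.
\]

This is the hypothesis of Lemma \ref{lem.max}. The lemma bounds
$\max_{\hat J}\sup_\bx|w_{\hat J}(t,\bx)|^2$ by
\[
CM_r(T)^2+C\int_t^T\big(Q(M_2)^2M_r^2+B_rM_r\big)ds .
\]
For the orders $0$ and $1$ we simply integrate the bound on $[\partial_tV]_1$.
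Adding these inequalities up to order $3$ gives \eqref{eq.M3}, and adding them
up to order $r$ gives \eqref{eq.Mr}.
\end{proof}

\subsection{Existence on a uniform time interval}

\begin{Proposition}\label{prop.N}
Let $\bar V\in\cW^k$, let $\bar\theta$ be a $\kappa$-nondegenerate static
equilibrium for $(T,\bar V)$, and let $\delta\in(0,\delta_0]$. There is
$\tau>0$ with the following property. For large $N$, system \eqref{eq.SN} with
smoothed data and $\varepsilon=1/N$ has a smooth, permutation equivariant
solution on $[T-\tau,T]$, whose terminal value is the smoothed projection of
$\bar V$, and
\[
[V(t)]_k+[\bt(t)]_{k-1}\le C_k,\qquad[\partial_tV(t)]_1\le C,\qquad
|\bt-\bar\bt|\le\delta,\qquad|\bt(T)-\bar\bt|\le C/N.
\]
Moreover, $\bt$ has a modulus of continuity in time which is independent of $N$
and $\bx$. The numbers $\tau$ and $C$ depend only on $\delta$, on the
coefficients up to order three, and on bounds for $\|\bar V\|_3$,
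$\|\bar\theta\|_0$ and $\kappa$.
\end{Proposition}

\begin{proof}
Take $\delta_1$ and $\Theta$ from Lemma \ref{lem.static}, and let
$\hat\zeta(\bx)$ be the jet of the smoothed terminal datum. Let $\varrho$ be a
smooth map, acting by a radial cutoff on each block, which is the identity on
$\{|\zeta|\le\delta_1/4\}$ and takes values in $\{|\zeta|\le\delta_1/2\}$. For
$T-t\le\delta_1$, substitute
$\bt=\Theta(t,\bx,\hat\zeta+\varrho(\zeta-\hat\zeta))$ into the first equation
of \eqref{eq.SN}.

For fixed $N$, this is a uniformly parabolic quasilinear system in which all
the components have the same principal part. Its coefficients are smooth
functions of $(t,\bx,V,DV)$, bounded together with all their derivatives. The
classical local theory applies: one freezes the coefficients and uses the
Schauder estimates for scalar equations \cite[Chapter IV, Theorem 5.1]{LSU} in
a contraction argument. This gives a unique local solution, with bounded
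derivatives of all orders, which can be continued as long as its $C^3_b$ norm
stays bounded. By uniqueness it is permutation equivariant.

As long as $|\zeta-\hat\zeta|\le\delta_1/4$, this solution solves \eqref{eq.SN}
and Proposition \ref{prop.apriori} applies. By \eqref{eq.M3}, $M_3$ then stays
bounded for a time independent of $N$. During that time
$[\partial_tV]_1\le C$, so $|\zeta-\hat\zeta|\le C(T-t)$. If
$C\tau<\delta_1/4$, a continuity argument shows that the solution exists on
$[T-\tau,T]$ and that the cutoff is never active. Gronwall's lemma and
\eqref{eq.Mr} give the higher order bounds on the same interval.

Finally, the first part of Lemma \ref{lem.static} gives, at each $\bx$,
\[
|\bt(t)-\bt(s)|\le C\big|E(t,\bx,\bt(s),\zeta(t))-E(s,\bx,\bt(s),\zeta(s))\big|,
\qquad
|\bt(T)-\bar\bt|\le C|E(T,\bx,\bar\bt,\hat\zeta)|.
\]
The first inequality yields the modulus of continuity in time. The right-hand
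side of the second is $O(1/N)$.
\end{proof}

\section{Well-posedness of the general system}\label{sec.gen}

\subsection{Existence}

\begin{Proposition}\label{prop.exist}
Let $\bar V\in\cW^k$, and let $\bar\theta$ be a $\kappa$-nondegenerate static
equilibrium for $(T,\bar V)$. Then \eqref{eq.S} has a solution
$(V,\theta)\in\cW^k(I)\times\cW^{k-1}(I)$ on some interval $I=[T-\tau,T]$, with
terminal value $(\bar V,\bar\theta)$, such that $\theta(t)$ is
$2\kappa$-nondegenerate for all $t\in I$. The time $\tau$ depends only on the
coefficients up to order three and on bounds for $\|\bar V\|_3$,
$\|\bar\theta\|_0$ and $\kappa$.
\end{Proposition}

\begin{proof}
Let $(V^N,\bt^N)$ be given by Proposition \ref{prop.N}. The functions $V^N_1$
and $\theta^N_1$ are symmetric in $(x_2,\dots,x_N)$ and equicontinuous in time.
By Lemma \ref{lem.Ascoli} and a diagonal argument, a subsequence converges at
every time to a pair $(V,\theta)\in\cW^k(I)\times\cW^{k-1}(I)$, with terminal
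value $(\bar V,\bar\theta)$.

Apply the last statement of Lemma \ref{lem.Ascoli} twice, and use the
equivariance. For $j,l\ne1$ with $j\ne l$, the functions
\[
\theta^N_j,\quad\partial_1V_1^N,\quad N\partial_jV_1^N,\quad
\partial^2_{11}V_1^N,\quad N\partial^2_{1j}V_1^N,\quad
N\partial^2_{jj}V_1^N,\quad N^2\partial^2_{jl}V_1^N
\]
are asymptotic, respectively, to $\theta(t,x_j,m_\bx)$, $D_xV$, $D_mV$,
$D^2_{xx}V$, $D^2_{xm}V$, $D^2_{ym}V$ and $D^2_{mm}V$. The derivatives of $V$
are evaluated at $(t,x_1,m_\bx)$ and at the points $x_j,x_l$. The convergence
is uniform in $j$, $l$ and in $\bx$ with $\max_i|x_i|\le R$. Also
$\varepsilon\Delta V^N_1=O(1/N)$.

Consequently $LV_1^N$ and $X_1V_1^N$ converge boundedly to $\cL^\theta V$ and
$\cX^\theta V$. We may pass to the limit in the static equation and in the time
integral of the evolution equation, first for compactly supported $m$ and then
for all $m$ by density. The integrand is continuous, so $V$ is $C^1$ in time
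and solves \eqref{eq.S}.

In the limit, $\|\theta(t)-\bar\theta\|_0\le\delta$, and $V(t)-\bar V$ and its
first derivatives are bounded by $C\tau$. If $\delta$ and then $\tau$ are small
enough, the operator \eqref{eq.lin} at time $t$ is within $1/(2\kappa)$ of its
value at time $T$. Hence $\theta(t)$ is $2\kappa$-nondegenerate.
\end{proof}

\subsection{Uniqueness}

In the rest of this section the coefficients are not smoothed, and
$\varepsilon=0$. Let $\theta\in\cW^2(I)$, and evaluate the coefficients $c_i$
at the projection of $\theta$. We then obtain exactly the projection of
$c^\theta$. For $\phi\in\cW^3$, the chain rule gives
\begin{equation}\label{eq.cons}
L\phi_i=(\cL^\theta\phi)_i+e_i,\qquad X_i\phi_i=(\cX^\theta\phi)_i+O(1/N),
\end{equation}
where
\[
e_i=\frac1ND^2_{xm}\phi(x_i,m_\bx,x_i)[\sigma_i,\sigma_i]
+\frac1{2N^2}\sum_jD^2_{mm}\phi(x_i,m_\bx,x_j,x_j)[\sigma_j,\sigma_j].
\]
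In particular $[e]_1\le C/N$. So the projection of any solution of
\eqref{eq.S} solves \eqref{eq.SN} up to errors of order $1/N$.

\begin{Proposition}\label{prop.uniq}
Let $(V,\theta)$ and $(V',\theta')$ be solutions of \eqref{eq.S} on $[t_0,T]$
which agree at time $T$. If there is $\kappa$ such that $\theta'(t)$ is
$\kappa$-nondegenerate for all $t$, then the two solutions coincide.
\end{Proposition}

\begin{proof}
Let $\delta_0$ be given by Lemma \ref{lem.static} for $(V'(t),\theta'(t))$. It
can be chosen independent of $t$. By continuity in time and connectedness, it
is enough to argue on an interval $[t_1,T]$ on which
$\|\theta-\theta'\|_0\le\delta_0$.

Let $w_i$ and $\eta_i$ be the projections of $V-V'$ and $\theta-\theta'$, and
build $L$, $X_i$ and $\Gamma$ with the feedback $\theta$. Let $\zeta'$ be the
jet of the projection of $V'$. By \eqref{eq.cons},
\[
E_i(t,\bx,\bt,\zeta')-E_i(t,\bx,\bt',\zeta')=\Lambda(w_i,X_iw_i)+O(1/N).
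\]
The left-hand side equals $(\cA\eta)_i$, where $\cA$ is an average as in Lemma
\ref{lem.static}. Hence
\begin{equation}\label{eq.eta}
|\eta_i|\le C\sum_l\omega(i,l)\big(|w_l|+\Gamma(w_l)^{1/2}\big)+C/N.
\end{equation}
Subtracting the two evolution equations and using the summation rule, we get
\[
|(\partial_t+L)w_i|\le C\sum_l\omega(i,l)|\eta_l|+\frac CN
\le C\Big(\max_l|w_l|+\frac1N\Big)+C\sum_l\omega(i,l)\Gamma(w_l)^{1/2}.
\]
Lemma \ref{lem.max} with $r=0$ and Gronwall's lemma give $|w_i|\le C/N$. Every
$(x,m)$ is a limit of points $(x_1,m_\bx)$ as $N\to\infty$, so $V=V'$. Then
$w=0$, and \eqref{eq.eta} gives $\theta=\theta'$.
\end{proof}

\subsection{Identification of the gradient}

\begin{Proposition}\label{prop.grad}
Let $(V,\theta)$ solve \eqref{eq.S} on $I=[t_0,T]$. Let $u$ be a component of
$V$, and $f$ the corresponding component of $F$. Let $P\in\cW^3(I)$ be
$\R^d$-valued, of class $C^1$ in time, and such that
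\begin{equation}\label{eq.P}
\partial_tP+\cL^\theta P+D_xf^\theta+P\cdot D_xb^\theta
+\cX^\theta P:D_x\Sigma^\theta=0,\qquad P(T)=D_xu(T).
\end{equation}
Then $P=D_xu$.
\end{Proposition}

\begin{proof}
By \eqref{eq.cons}, we have $\partial_tu_i+Lu_i+f_i=e_i$ with $[e]_1\le C/N$.
The function $u_i$ has three bounded derivatives in $\bx$, so we may apply
$\partial_i$ to this equation. Almost everywhere,
\[
(\partial_t+L)\partial_iu_i+\partial_if_i
+\sum_l\big(\partial_lu_i\cdot\partial_ib_l+X_l(\partial_lu_i):\partial_i\Sigma_l\big)
=O(1/N).
\]
Each term with $l\ne i$ is $O(N^{-2})$. For $c=b,\Sigma,f$, the total
derivative $\partial_ic_i$ equals $(D_xc^\theta)_i+O(1/N)$. Now subtract the
projection of \eqref{eq.P}. The functions $w_i=\partial_iu_i-P_i$ satisfy
\[
|(\partial_t+L)w_i|\le C\big(|w_i|+\Gamma(w_i)^{1/2}+1/N\big),
\qquad |w_i(T)|\le C/N.
\]
Lemma \ref{lem.max} and Gronwall's lemma give $|w_i|\le C/N$. Since
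$\partial_iu_i=(D_xu)_i+O(1/N)$, the claim follows as $N\to\infty$.
\end{proof}

\appendix

\section{A weighted maximum principle}

\begin{Lemma}\label{lem.max}
Let $L$ be of the form \eqref{eq.L}, with coefficients which are bounded and
uniformly continuous in $(t,\bx)$. Let $r\ge0$. For each list
$J=(j_0,\dots,j_r)$, let $w_J$ be a vector valued function on
$[t_0,T]\times(\R^d)^N$ such that $w_J$, $\partial_tw_J$, $Dw_J$ and $D^2w_J$
belong to $L^\infty$. Assume that, almost everywhere,
\[
|(\partial_t+L)w_J|\le\rho_0(t)+\rho_1(t)g_J,\qquad
g_J:=\sum_{s=0}^r\sum_l\nu_J(l)\,\Gamma(w_{J[s\to l]})^{1/2},
\]
where $\rho_0,\rho_1$ are bounded and nonnegative. Then
$W(t)=\max_J\sup_\bx|w_J(t,\bx)|$ satisfies
\[
W(t)^2\le CW(T)^2+C\int_t^T\big(\rho_1^2W^2+\rho_0W\big)dt',
\]
with a constant $C$ depending only on $r$.
\end{Lemma}

\begin{proof}
Fix a list $S$ of length $r+1$, whose entries are the tagged particles. For any
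list $J$, let $\pi(J)=N^{-n}$, where $n$ is the number of distinct entries of
$J$ which are not in $S$. For lists $J$ of length at most $r+1$,
\begin{equation}\label{eq.pi}
\nu_J(l)\,\pi(J)\le\pi(J,l),\qquad \sum_l\pi(J,l)\le(2r+3)\,\pi(J).
\end{equation}
Moreover $\pi(S)=1$, and iterating the second inequality gives
$\sum_J\pi(J)\le C$, where the sum runs over the lists of length $r+1$. Set
\[
\psi=\sum_J\pi(J)|w_J|^2,\qquad \mathcal G=\sum_J\pi(J)\Gamma(w_J).
\]
Then $|w_S|^2\le\psi\le CW^2$.

By the Cauchy--Schwarz inequality, \eqref{eq.om} and the first inequality in
\eqref{eq.pi},
\[
\sum_J\pi(J)g_J^2\le C\sum_{s=0}^r\sum_{J,l}\pi(J,l)\,\Gamma(w_{J[s\to l]}).
\]
The lists $(J,l)$ and $(J[s\to l],j_s)$ have the same entries, and
$w_{J[s\to l]}$ does not depend on $j_s$. We can therefore sum over $j_s$ with
the second inequality in \eqref{eq.pi}. This gives
\[
\sum_J\pi(J)g_J^2\le C\mathcal G .
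\]
Together with \eqref{eq.Gam}, it implies that almost everywhere
\[
(\partial_t+L)\psi\ge\mathcal G-C\rho_0W-C\rho_1W\mathcal G^{1/2}
\ge-C\big(\rho_0W+\rho_1^2W^2\big).
\]
The maximum principle for bounded functions, which needs no ellipticity, now
yields
\[
\sup_\bx\psi(t)\le\sup_\bx\psi(T)+C\int_t^T(\rho_0W+\rho_1^2W^2)\,dt'.
\]
To apply it, first mollify $\psi$. The commutator with $L$ tends to zero
uniformly, because the coefficients are uniformly continuous and $D\psi$,
$D^2\psi$ are bounded. Taking the maximum over $S$ completes the proof.
\end{proof}

\section{An Ascoli theorem for symmetric functions}

Let $\psi^N$ be smooth functions on $(\R^d)^N$ which are symmetric in
$(x_{p+1},\dots,x_N)$. We write $\psi^N\to\psi$ if, for every $R$,
\[
\sup_{\max_i|x_i|\le R}\big|\psi^N(\bx)-\psi(x_1,\dots,x_p,m_\bx)\big|
\longrightarrow0 .
\]
The following lemma is a version of Lions' compactness argument \cite{Lions}
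which includes derivatives; compare \cite{JM}.

\begin{Lemma}\label{lem.Ascoli}
Let $k\ge1$. Assume that $|\partial_J\psi^N|\le MN^{-n(J)}$ for all lists $J$
of length at most $k$, where $n(J)$ is the number of distinct entries of $J$
larger than $p$. Then a subsequence converges to some $\psi\in\cW^k$, with
$\|\psi\|_k\le CM$. If $k\ge2$, then along any subsequence on which
$\psi^N\to\psi$, we also have $\partial_j\psi^N\to D_{x_j}\psi$ for $j\le p$,
and $N\partial_{p+1}\psi^N\to D_m\psi$, the latter with $p+1$ distinguished
variables.
\end{Lemma}

\begin{proof}
By symmetry, $\psi^N$ is a function of $(x_1,\dots,x_p)$ and of the empirical
measure of the other variables. Matching these variables optimally shows that
this function is $CM$-Lipschitz. Extend it to $(\R^d)^p\times\cP$, keeping its
bound and its Lipschitz constant. This space is separable, so a subsequence of
the extensions converges pointwise, and hence uniformly on compact sets. On
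bounded configurations, the empirical measure of the last $N-p$ variables is
within $O(1/N)$ of $m_\bx$. This proves the lemma for $k=1$.

Let $k\ge2$, and argue by induction on $k$. The functions $\partial_j\psi^N$
for $j\le p$, and $N\partial_{p+1}\psi^N$, satisfy the assumption with $k-1$ in
place of $k$, and with $p$ and $p+1$ distinguished variables respectively.
Along a further subsequence they converge to limits
$\psi_j,\psi'\in\cW^{k-1}$. Integrating along a segment in the variable $x_j$
gives $\psi_j=D_{x_j}\psi$.

Next let $\xi_0,\xi_1$ be bounded random vectors. Choose bounded configurations
$\bx^0,\bx^1$ with the same fixed first $p$ entries, such that the empirical
measure of the pairs $(x_j^0,x_j^1)$ converges to the law of $(\xi_0,\xi_1)$.
With $\bx^s=(1-s)\bx^0+s\bx^1$, we have
\[
\psi^N(\bx^1)-\psi^N(\bx^0)
=\int_0^1\frac1N\sum_{j>p}(N\partial_j\psi^N)(\bx^s)\,(x_j^1-x_j^0)\,ds.
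\]
By symmetry, $N\partial_j\psi^N(\bx^s)$ is close to $\psi'$ evaluated at the
point $x_j^s$, uniformly in $j$. In the limit we obtain \eqref{eq.Dm} with
$\psi'$ in place of $D_m\psi$. This identity extends to integrable
$\xi_0,\xi_1$ by density. Thus $\psi\in\cW^k$ and $\psi'=D_m\psi$. The limits
$\psi_j$ and $\psi'$ are determined by $\psi$, so the further extraction was
unnecessary.
\end{proof}

\end{document}
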